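\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{remx}{Remark}[section]
\newenvironment{rem}{\begin{remx}\rm}{\end{remx}}
\newenvironment{pf}[1]{\medskip\noindent{\it #1.}}{\hfill$\Box$\medskip}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathrm E}
\def\P{\mathrm P}
\def\d{\,\mathrm d}
\def\e{\mathrm e}
\def\i{\mathrm i}
\def\1{{\bf 1}}
\def\law{\longrightarrow_{\rm law}}
\def\fl#1{\lfloor #1\rfloor}
\def\ut{\underline\tau}
\def\ot{\overline\tau}

\begin{document}

\title{Detection of a non-constant memory parameter\\ on the whole real line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\ \
This article is about testing whether the memory parameter $d$ of a time series is constant. The null hypothesis allows every real $d$, martingale difference innovations with finite variance, polynomial trends of unknown degree, and breaks in the trend, the variance and the short-run dynamics. We construct a ratio statistic whose null limit is free of all these quantities, including $d$. The test detects a change of size $\delta_n$ as soon as $|\delta_n|\log n\to\infty$, and we prove that no test improves this rate. With i.i.d.\ innovations, it can be made consistent against changes confined to an arbitrarily short fraction of the sample. We show that no test has this property when the null allows all martingale differences. Finally, we extend the limit theorem of Lavancier, Leipus, Philippe and Surgailis for their own statistics to $d=.5$ and, for the integral statistic, to finite variance.

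\section{Introduction}

This paper studies tests of the hypothesis that the memory parameter $d$ of a time series stays the same throughout the sample. We ask for which values of $d$, under which moment conditions, and against how small a change such a test can work.

Parametric tests for a break in $d$ go back to \cite{BT,HS}. Lagrange multiplier tests are given in \cite{MR,DRV}, and CUSUM tests for fractional Brownian motion in \cite{Bib}. Semiparametric procedures compare estimates of $d$ over subsamples, using the local Whittle method \cite{IL} or wavelets \cite{VA,BK}. They rely on a prescribed range for $d$ and on regularity of the short memory spectrum, or on an idealized model for the wavelet coefficients. The wavelet test of \cite{KMR} admits integration up to a given order, but its null hypothesis is that the whole generalized spectral density is constant.

In a nonparametric setting, Lavancier, Leipus, Philippe and Surgailis \cite{LLPS} (LLPS below) developed the approach of Kim \cite{Kim}. Their statistics $W_n,I_n,R_n$ compare the variances of backward and forward partial sums. Their main result (Proposition 4.1, with Corollary 3.1 and Proposition 5.1) gives null limits and consistency for $I(d)$ series with a merely summable short memory filter. It requires $d>-.5$, excludes $d=.5,1.5,\dots$ for type I processes, and for $d\le0$ needs a moment of order greater than $1/(d+.5)$. The critical values depend on $d$, the long-run variance must be constant under the null, and a change completed before the testing interval is missed.

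The present work removes these restrictions.
\begin{itemize}
\item One statistic $T_n$ has the same null limit for all $d\in\R$, under finite variance only, even when the trend, variance and short memory filter have breaks (Proposition \ref{null}). No estimate of $d$ and no bound on $d$ is used.
\item The test is consistent against changes in either direction of size $\delta_n$ with $|\delta_n|\log n\to\infty$, and against both classes of models with changing memory in LLPS (Proposition \ref{cons}). The rate $1/\log n$ is optimal (Proposition \ref{lower}).
\item A single change is detected wherever it occurs. One would like a test that also detects every change confined to a short part of the sample. Such a test exists if the null has i.i.d.\ innovations, and it does not exist for the martingale difference null of LLPS (Proposition \ref{imposs}).
\item For the statistics of LLPS themselves, the exclusion of $d=.5$ is unnecessary. Their moment condition is unnecessary for $I_n$, while its exponent cannot be lowered for $W_n$ (Propositions \ref{L2} and \ref{old}).
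\end{itemize}

Several ingredients come from earlier work. Ratios of two rescaled variances were used in \cite{LPS} to compare two memory parameters in $[0,.5)$, with a limit depending on $d$. Our filter is of spline wavelet type. The frequency concentration of spline wavelets of high order is known from \cite{UAE}, and the decorrelating effect of long wavelet filters from \cite{CP}. The second term of $T_n$ is a power enhancement in the sense of \cite{FLY}. Lower bounds for estimating $d$ without smoothness are in \cite{Pot,Sou}, and an impossibility theorem of the same kind as ours, for $I(0)$ against $I(1)$, is in \cite{Mul}.

Section \ref{s2} states the hypotheses. Section \ref{s3} defines the test and gives its null distribution, and Section \ref{s4} treats its power. Section \ref{s5} contains the bounds valid for all tests. Section \ref{s6} returns to the statistics of LLPS. The proofs are in Section \ref{s7}.

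\section{The null and alternative hypotheses}\label{s2}

Let $L$ be the lag operator and let $\pi_j(d)=\prod_{k=1}^j(d-1+k)/k$ be the coefficients of $(1-z)^{-d}$. We identify a sequence $c$ with its power series $c(z)$, and write $\|c\|$, $\|c\|_1$ for its $\ell^2$ and $\ell^1$ norms and $\star$ for convolution. A {\it filter} is a real sequence $a=(a_j)_{j\ge0}$ with $\|a\|_1<\infty$ and $\kappa:=a(1)\ne0$. As in LLPS, ${\rm MD}(0,1)$ is the class of stationary ergodic martingale differences with unit variance. Constants $C,c>0$ do not depend on $n$.

\begin{defn}\label{def}
Let $d\in\R$. Write $\{X_t,t\ge1\}\sim I(d)$ if there are a filter $a$, innovations $\{\zeta_s\}\in{\rm MD}(0,1)$ and a nonnegative integer $p>d-.5$ such that
\begin{equation}\label{Id}
(1-L)^pX_t=\sum_{s_0\le s\le t}(a\star\pi(d-p))_{t-s}\,\zeta_s,\qquad t>p,
\end{equation}
where $s_0=-\infty$ (type I) or $s_0=1$ (type II).
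\end{defn}

If \eqref{Id} holds for $p$, it holds for all larger integers. So we may add to $X_t$ any polynomial in $t$, even with random coefficients. The definition includes Definition 5.1 of LLPS and their type II processes with zero initial values.

Fix $0=\theta_0<\dots<\theta_r=1$ and consider the piecewise model
\begin{equation}\label{pw}
X_t=X^{(j)}_t\quad\text{for } n\theta_{j-1}<t\le n\theta_j,\qquad X^{(j)}\sim I(d_j),\quad j=1,\dots,r.
\end{equation}
The $X^{(j)}$ share their innovations, but each has its own filter, type and trend. Throughout, memory parameters may depend on $n$ provided they stay bounded. The filters, the orders $p$ and the law of the innovations do not depend on $n$.

\medskip
\noindent${\bf H_0}$: The sample follows \eqref{pw} with $d_1=\dots=d_r$.

\medskip
\noindent${\bf H_1}$: There are disjoint intervals $\Theta_1,\Theta_2\subset[0,1]$ of positive length such that, for $j=1,2$, the vector $(X_t)_{t/n\in\Theta_j}$ has the law of the corresponding stretch of an $I(d_j)$ process, and
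\[
|d_2-d_1|\log n\to\infty .
\]

The alternative says nothing about the rest of the sample, or about the dependence between the two stretches. It includes \eqref{pw} with fixed $d_j$ that are not all equal.

\section{The testing procedure}\label{s3}

\subsection{The test statistic}

Choose an odd integer $q\ge3$ and integers $m,\ell,\ell'\to\infty$ such that
\begin{equation}\label{tune}
m\log m=o(\log n),\qquad \log\ell'=o(\log n),\qquad \log\ell\sim\log n,\qquad m\ell=o(n).
\end{equation}
One example is $m=\lceil\log\log n\rceil$, $\ell'=m^3$, $\ell=\lceil n/m^3\rceil$. Define the polynomial
\begin{equation}\label{h}
h_\ell(z):=\Big(\frac{1+z+\dots+z^{\ell-1}}{\ell}\Big)^m(1-z^\ell)^m .
\end{equation}
Thus $h_\ell(L)$ takes $m$ moving averages of length $\ell$ and $m$ differences at lag $\ell$.

List the dyadic points of $[0,1]$ as $(\tau_0,\tau_1,\tau_2,\dots)=(0,1,\frac12,\frac14,\frac34,\frac18,\dots)$. Put $M:=(2m+1)\ell$ and $t_i:=\max(0,\fl{n\tau_i}-2qM)$. The $i$th {\it window} $(t_i,t_i+2qM]$ has length $o(n)$ and consists of $2q$ {\it slots} of length $M$. We compute one filtered value in each slot and set
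\begin{align*}
v_i&:=\log\,{\rm median}\big\{(h_\ell(L)X_{t_i+jM})^2:\ 1\le j\le q\big\},\\
v_i'&:=\log\,{\rm median}\big\{(h_{\ell'}(L)X_{t_i+jM})^2:\ q<j\le 2q\big\},\qquad D_i:=v_i-v_i'.
\end{align*}
The test statistic is
\begin{equation}\label{T}
T_n:=\max_{1\le i\le K}\ \frac1i\Big(|D_i-D_0|+\frac{|v_i-v_0|}{\sqrt{\log n}}\Big),
\end{equation}
with $T_n:=\infty$ if one of the medians is zero. The integer $K\ge1$ is either fixed or {\it growing}, which means
\begin{equation}\label{grow}
K=K_n\to\infty,\qquad K_n^2=o(\ell').
\end{equation}

\subsection{The null distribution and the critical region}

Let $\eta_0,\eta_1,\dots$ be i.i.d., each distributed as the logarithm of the ratio of two independent medians of $q$ independent $\chi^2_1$ variables. Put
\[
T^{(K)}:=\max_{1\le i\le K}|\eta_i-\eta_0|/i,\qquad T^{(\infty)}:=\sup_{i\ge1}|\eta_i-\eta_0|/i .
\]

\begin{prop}\label{null}
Assume ${\bf H_0}$.

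\noindent(i) If $K$ is fixed, then $T_n\law T^{(K)}$.

\noindent(ii) If $K$ is growing and the innovations are i.i.d., then $T_n\law T^{(\infty)}$.

\noindent Both limits are finite and have continuous distribution functions.
\end{prop}

\noindent\underline{Testing procedure.}\ Reject ${\bf H_0}$ when $T_n>t_\alpha$, where $t_\alpha$ is the upper $\alpha$-quantile of the relevant limit. This quantile depends on $\alpha,q,K$ only, and the rejection probability under ${\bf H_0}$ tends to $\alpha$.

\begin{rem}
The point is to let $m\to\infty$. The filter then eventually removes every polynomial and every order of integration. It also concentrates near one frequency, where $(1-L)^{-d}$ acts as a gain and a phase shift. Values from disjoint slots become independent whatever $d$ is. The gain cancels in $D_i-D_0$, and $\kappa$ cancels within each $D_i$.
\end{rem}

\section{Consistency and asymptotic power}\label{s4}

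Besides ${\bf H_1}$, we consider the models with rapidly and gradually changing memory of LLPS, Section 5.3. They are $X_t=\sum_{s=1}^tb_{t-s}(t)\zeta_s$, where $\{\zeta_s\}$ is standardized i.i.d.\ and, respectively,
\begin{equation}\label{tv}
b_j(t)=\pi_j\big(d(t/n)\big)\qquad\text{or}\qquad b_j(t)=\prod_{k=1}^j\frac{d((t-k+1)/n)-1+k}{k}.
\end{equation}
We assume that $d(\cdot):[0,1]\to[0,\infty)$ is bounded, left-continuous on $(0,1]$ and continuous at $0$. It need not be monotone.

\begin{prop}\label{cons}
We have $T_n\longrightarrow_p\infty$ in each of the following cases.

\noindent(i) ${\bf H_1}$ holds, and each $\Theta_j$ contains some $\tau_i$, $i\le K$, in its interior relative to $[0,1]$.

\noindent(ii) The sample follows one of the models \eqref{tv}, and $d(\tau_i)\ne d(0)$ for some $i\le K$.

\noindent In particular, for growing $K$ the test is consistent against all of ${\bf H_1}$ and against every non-constant $d(\cdot)$ in \eqref{tv}.
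\end{prop}

\begin{rem}
The choice $K=1$ already detects a single break at any point of $(0,1)$, and every non-constant monotone $d(\cdot)$ in \eqref{tv}. This covers the models treated by LLPS, with no testing interval. The choice $K=2^k$ detects ${\bf H_1}$ whenever both intervals are longer than $2^{-k}$.
\end{rem}

The next result gives the behavior at the boundary rate.

\begin{prop}\label{local}
Assume \eqref{pw} with $(d_j-d_1)\log n\to c_j\in\R$, and let $c(\tau):=c_j$ for $\theta_{j-1}<\tau\le\theta_j$. If $K$ is fixed, then
\[
T_n\law\max_{1\le i\le K}|\eta_i-\eta_0+2c(\tau_i)|/i .
\]
If $K$ is growing and the innovations are i.i.d., the same holds with the supremum over all $i\ge1$.
\end{prop}

Since $\eta_i\to_p0$ as $q\to\infty$, for fixed $K$ this limiting power tends to one with $q$ as soon as some $c(\tau_i)$, $1\le i\le K$, is nonzero.

\section{Bounds valid for all tests}\label{s5}

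A test is a sequence of measurable functions $\phi_n:\R^n\to[0,1]$. Fix $d\in\R$, $\theta\in(0,1)$ and i.i.d.\ $N(0,1)$ innovations. Let ${\cal A}:=\{a\in\ell^1:a_0=a(1)=1\}$, a complete metric space. For $a\in{\cal A}$ and $\delta\in\R$, let $\E_{a,\delta}$ refer to the sample
\begin{equation}\label{lb}
X_t=\sum_{s=1}^t\pi_{t-s}(d)\zeta_s\quad(t\le n\theta),\qquad
X_t=\sum_{s=1}^t(a\star\pi(d+\delta))_{t-s}\zeta_s\quad(t>n\theta).
\end{equation}

\begin{prop}\label{lower}
Suppose that $\limsup_n\E_{a,0}\phi_n\le\alpha$ for each $a\in{\cal A}$. Then there is a dense $G_\delta$ set ${\cal A}_0\subset{\cal A}$ such that
\[
\limsup_{n\to\infty}\E_{a,\delta_n}\phi_n\le\alpha\qquad\text{for all }a\in{\cal A}_0\text{ and all }\delta_n=o(1/\log n).
\]
\end{prop}

\begin{rem}
No uniformity of the level is assumed, and $d$, $\theta$ may be known to the test. The bound does not come from allowing the long-run variance to change. Indeed, let $d>-.5$ and let $S_k$ be the partial sums of the first process in \eqref{lb}, with $S_k=0$ for $k\le0$. For $\delta=0$, those of the second are $\sum_ja_jS_{k-j}=S_k+o_p(n^{d+.5})$, uniformly in $k\le n$, by Proposition 5.2 of LLPS. Hence these null samples satisfy the invariance principle ${\bf H_0[II]}$ of LLPS. The bound does not apply if the filter is known to be smooth or unchanged; faster rates are then possible \cite{HS,IL}.
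\end{rem}

The i.i.d.\ assumption in Proposition \ref{null} (ii) cannot be replaced by ${\rm MD}(0,1)$, for our test or for any other.

\begin{prop}\label{imposs}
Suppose that $\E\phi_n\to1$ under every alternative in ${\bf H_1}$. Then there is a stationary $I(0)$ process, with innovations in ${\rm MD}(0,1)$ having moments of all orders, for which $\limsup_n\E\phi_n=1$.
\end{prop}

\begin{rem}
Our results are asymptotic. Unlike the statistics of LLPS, $T_n$ needs tuning sequences, and for fixed $K$ it uses only $o(n)$ observations. We make no claim about its performance in small samples.
\end{rem}

\section{The forward and backward ratio statistics}\label{s6}

Let $S_k:=X_1+\dots+X_k$, $S^*_k:=S_n-S_{n-k}$ and
\[
V_k:=k^{-2}\min_{c\in\R}\sum_{j=1}^k\Big(S_j-\frac jkS_k-c\Big)^2,
\]
and define $V_k^*$ in the same way from $S^*$. For ${\cal T}=[\ut,\ot]\subset(0,1)$ and ${\cal L}_n(\tau):=V^*_{n-\fl{n\tau}}/V_{\fl{n\tau}}$, the statistics of LLPS are
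\[
W_n=\sup_{\cal T}{\cal L}_n(\tau),\qquad I_n=\int_{\cal T}{\cal L}_n(\tau)\d\tau,\qquad
R_n=\frac{\inf_{\cal T}V^*_{n-\fl{n\tau}}}{\inf_{\cal T}V_{\fl{n\tau}}}.
\]
A ratio with zero denominator is read as $\infty$. Put
\[
Q_\tau(z;x):=\tau^{-2}\min_{c\in\R}\int_0^\tau\Big(z(u)-\frac u\tau x-c\Big)^2\d u,\qquad Q_\tau(z):=Q_\tau(z;z(\tau)),
\]
and $z^*(u):=z(1)-z(1-u)$. The functionals $W(z),I(z),R(z)$ are obtained by replacing $V_{\fl{n\tau}}$ and $V^*_{n-\fl{n\tau}}$ with $Q_\tau(z)$ and $Q_{1-\tau}(z^*)$.

Proposition 4.1 of LLPS assumes that the partial sums converge uniformly to a continuous limit. For $I_n$, convergence in $L^2$ suffices, and the limit may be discontinuous or unbounded.

\begin{prop}\label{L2}
Let $0\le\upsilon_0<\ut<\ot\le\upsilon_1\le1$. Suppose that, for some $\gamma_{n1},\gamma_{n2}>0$ and possibly random $A_{n1},A_{n2}$, the pair
\[
z_n(u):=\gamma_{n1}^{-1}(S_{\fl{nu}}-\fl{nu}A_{n1}),\qquad z_n^*(u):=\gamma_{n2}^{-1}(S^*_{\fl{nu}}-\fl{nu}A_{n2})
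\]
converges in law to $(Z_1,Z_2)$ in $L^2[0,\upsilon_1]\times L^2[0,1-\upsilon_0]$.

\noindent(i) If a.s.\ $Z_1$ is not an affine element of $L^2[0,\ut]$, then
\[
(\gamma_{n1}/\gamma_{n2})^2I_n\law\int_{\cal T}\frac{Q_{1-\tau}(Z_2)}{Q_\tau(Z_1)}\d\tau .
\]
(ii) If $Z_1=0$ and a.s.\ $Z_2$ is not an affine element of $L^2[0,1-\ut]$, then $(\gamma_{n1}/\gamma_{n2})^2I_n$ and $(\gamma_{n1}/\gamma_{n2})^2W_n$ tend to infinity in probability.
\end{prop}

For $-.5<d<1.5$, let $Z_d$ be the continuous centered Gaussian process on $[0,1]$ with
\begin{equation}\label{Z}
\E Z_d(\tau)Z_d(\tau')=\frac1{2\pi}\int_\R G_\tau(x)\overline{G_{\tau'}(x)}\,|x|^{-2d}\d x,\qquad
G_\tau(x):=\int_0^1(\1_{u\le\tau}-\tau)\e^{\i ux}\d u .
\end{equation}
For $d\ne.5$ it is the bridge of the type I fractional Brownian motion, so the limits below agree with those of LLPS. Formula \eqref{Z} has no singularity at $d=.5$.

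\begin{prop}\label{old}
Let $\{X_t\}\sim I(d)$ be of type I, with $-.5<d<1.5$ and $p\le1$ in \eqref{Id}.

\noindent(i) $I_n\law I(Z_d)$.

\noindent(ii) If $d\ge0$, then also $W_n\law W(Z_d)$ and $R_n\law R(Z_d)$.

\noindent(iii) Let $d<0$ and $X_t=(1-L)^{-d}\zeta_t$, with i.i.d.\ standardized Student innovations having $\nu$ degrees of freedom, $2<\nu<1/(d+.5)$. Then
\[
W_n\law\overline W:=\sup_{\tau\in{\cal T},\,x\in\R}\frac{Q_{1-\tau}(Z_d^*;-x)}{Q_\tau(Z_d;x)},
\]
and the law of $\overline W$ differs from that of $W(Z_d)$.

\noindent(iv) Suppose instead that the sample switches at time $n\theta$, $\ut<\theta<1$, between two processes as in (i), with fixed parameters $d_1<d_2$. Then $1/W_n$, $1/I_n$ and $1/R_n$ are $O_p(n^{-2(d_2-d_1)})$.
\end{prop}

\begin{rem}
At $d=.5$ the partial sums are dominated by a random line of order $n\sqrt{\log n}$ \cite{Liu}, which led LLPS to exclude this value. The statistics are invariant under adding a line to $S_k$, and what remains has order $n$. The same cancellation is found for discrete Fourier transforms in \cite{OP}. The role of moments in the uniform invariance principle for $d<0$ is studied in \cite{WS}, and the passage to $L^2$ follows the idea of \cite{CK}.
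\end{rem}

\section{Appendix: proofs}\label{s7}

We use the following consequence of Definition \ref{def}. If a polynomial $h$ is divisible by $(1-z)^p$ and $t>\deg h$, then
\begin{equation}\label{rep}
h(L)X_t=\sum_{s_0\le s\le t}g_{t-s}\zeta_s,\qquad g(z)=h(z)a(z)(1-z)^{-d}.
\end{equation}
For $c\in\ell^2(\Z)$ write $(\nabla c)_s=c_s-c_{s-1}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{max}
\sup_sc_s^2\le\sum_s|c_s^2-c_{s-1}^2|\le2\|c\|\,\|\nabla c\| .
\end{equation}
The first lemma is essentially due to Peligrad and Utev \cite{PU}.

\begin{lem}\label{clt}
Let $\{\zeta_s\}\in{\rm MD}(0,1)$ and let $c=c^{(n)}$ satisfy $\|c\|^2\to v$ and $\|\nabla c\|\to0$. Then $\sum_sc_s\zeta_s\law N(0,v)$.
\end{lem}

\begin{pf}{Proof}
Replace $\zeta_s^2$ by the average of $\zeta_s^2,\dots,\zeta_{s+k-1}^2$. By \eqref{max},
\[
\E\Big|\sum_sc_s^2(\zeta_s^2-1)\Big|\le2k\|c\|\,\|\nabla c\|+\|c\|^2\,\E\Big|\frac1k\sum_{j=1}^k\zeta_j^2-1\Big| .
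\]
Letting $n\to\infty$ and then $k\to\infty$, the ergodic theorem gives $\sum c_s^2\zeta_s^2\to_pv$. Since $\sup|c_s|\to0$, the Lindeberg condition holds, so $\E\sup_sc_s^2\zeta_s^2\to0$. After truncation to finite sums, these two facts are the conditions of the martingale central limit theorem \cite[Theorem 2.3]{McL}.
\end{pf}

We also need the Kolmogorov--Rogozin inequality \cite{Rog}. With ${\cal C}(\xi,\lambda):=\sup_y\P(y\le\xi\le y+\lambda)$, it states that for independent $\xi_s$ and $0<\lambda_s\le\lambda$,
\[
{\cal C}\Big(\sum\xi_s,\lambda\Big)\le C\lambda\Big(\sum\lambda_s^2\big(1-{\cal C}(\xi_s,\lambda_s)\big)\Big)^{-1/2}.
\]
Let the $\zeta_s$ be standardized i.i.d., and choose $\epsilon_0\le1$ with ${\cal C}(\zeta_0,\epsilon_0)<1$. Take numbers $0\le u_s\le|c_s|$, finitely many of them nonzero. Conditioning on the terms with $u_s=0$ and putting $\lambda_s=\epsilon_0u_s$, we obtain
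\begin{equation}\label{KR}
\P\Big(\Big|\sum c_s\zeta_s\Big|\le x\Big)\le C\,\frac{x+\max u_s}{\|u\|},\qquad x>0 .
\end{equation}

The next lemma is the main step. Let $\omega$ be the root of $\omega\cot(\omega/2)=1$ in $(0,\pi)$.

\begin{lem}\label{loc}
Let $m,\ell\to\infty$, let $d=d_n$ be bounded and let $a$ be a filter. Put
\[
g(z):=h_\ell(z)a(z)(1-z)^{-d},\qquad\sigma:=\kappa(\ell/\omega)^d\|h_\ell\| .
\]
Then
\[
\|g/\sigma\|\to1,\qquad\sum_{j\ge(2m+1)\ell}(g_j/\sigma)^2\to0,\qquad\|\nabla g/\sigma\|\le C/\ell .
\]
\end{lem}

\begin{pf}{Proof}
For $0<x\le\pi\ell$ we have $|h_\ell(\e^{\i x/\ell})|=\psi_\ell(x)^m$, where
\[
\psi_\ell(x):=\frac{2\sin^2(x/2)}{\ell\sin(x/2\ell)},\qquad\psi(x):=\frac{4\sin^2(x/2)}{x}.
\]
These functions satisfy $0\le\psi_\ell-\psi\le1/\ell$ and $\psi_\ell(x)\le2\pi\min(x,1/x)$.

On $(0,2\pi)$, $\psi'$ has the sign of $x\cot(x/2)-1$. This function is strictly decreasing and changes sign in $(0,\pi)$. For $x\ge2\pi$ we have $\psi(x)\le2/\pi<\psi(\pi)$. Hence $\omega$ is the unique point where $\psi$ attains its maximum.

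Let $\mu_n$ be the probability measure on $(0,\pi\ell]$ with density proportional to $\psi_\ell^{2m}$. Given $\epsilon>0$, there are $0<\rho_1<\rho_2$ such that, for large $\ell$, $\psi_\ell\le\rho_1$ when $|x-\omega|>\epsilon$, and $\psi_\ell\ge\rho_2$ on a fixed interval around $\omega$. So for each fixed $b>0$,
\begin{equation}\label{conc}
\int_{|x-\omega|>\epsilon}(x^b+x^{-b})\,\mu_n(\!\d x)\le
\frac{C\rho_1^{2m-b-2}}{\rho_2^{2m}}\int_0^\infty(x^b+x^{-b})\min(x,1/x)^{b+2}\d x\to0 .
\end{equation}

As $\sin\omega\ne0$, there are bounded real numbers $\lambda_0,\lambda_1$ with $\lambda_0+\lambda_1\e^{\i\omega}=\e^{\i\pi d/2}$. The polynomial $u(z):=(\lambda_0+\lambda_1z^\ell)h_\ell(z)/\|h_\ell\|$ has degree less than $(2m+1)\ell$. Put
\[
f_n(x):=\kappa^{-1}a(\e^{\i x/\ell})\big\{\ell(1-\e^{\i x/\ell})/\omega\big\}^{-d}.
\]
By Parseval's identity,
\[
\|g/\sigma\|^2=\int|f_n|^2\d\mu_n,\qquad
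\|g/\sigma-u\|^2=\int|f_n(x)-\lambda_0-\lambda_1\e^{\i x}|^2\mu_n(\!\d x),
\]
and $\|\nabla g/\sigma\|^2\le\ell^{-2}\int x^2|f_n|^2\d\mu_n$.

Now $|f_n(x)|\le C(x^b+x^{-b})$ for some $b$. Moreover, $f_n(x)-(x/\omega)^{-d}\e^{\i\pi d/2}\to0$ uniformly near $\omega$, by continuity of $a$ on the unit circle. By \eqref{conc}, the three integrals tend to $1$, tend to $0$ and stay bounded, respectively. The second claim follows from $\|g/\sigma-u\|\to0$ and the degree of $u$.
\end{pf}

\begin{pf}{Proof of Propositions \ref{null} and \ref{local}}
Proposition \ref{null} is the case $c_j=0$. Let $\sigma_j$ and $\sigma_j'$ be the constants of Lemma \ref{loc} for regime $j$ at the scales $\ell$ and $\ell'$. We take $n$ so large that $m\ge p$ in every regime and $\ell'\le\ell$.

{\it Fixed $K$.} For large $n$ the windows $0,\dots,K$ are disjoint, and window $i$ lies in a single regime $j(i)$. Here $j(0)=1$, and $\theta_{j(i)-1}<\tau_i\le\theta_{j(i)}$ for $i\ge1$.

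Let $w$ be the filtered value from a slot $(t-M,t]$ inside one regime, and let $g,\sigma$ be the corresponding quantities. Since $t\ge M>\deg h_\ell$, formula \eqref{rep} and Lemma \ref{loc} give, for either type and either scale,
\[
w/\sigma=\sum_{0\le k<M}(g_k/\sigma)\zeta_{t-k}+o_{L^2}(1).
\]
The truncated coefficient sequence has norm tending to $1$, and its differences have norm tending to $0$. Different slots involve disjoint sets of innovations. By Lemma \ref{clt} and the Cram\'er--Wold device, the $2q(K+1)$ normalized values converge jointly to independent $N(0,1)$ variables.

Consequently $v_i=\log\sigma_{j(i)}^2+O_p(1)$ and
\begin{equation}\label{D}
D_i=2d_{j(i)}\log(\ell/\ell')+\log\big(\|h_\ell\|^2/\|h_{\ell'}\|^2\big)+\eta_{n,i},
\end{equation}
where $(\eta_{n,0},\dots,\eta_{n,K})\law(\eta_0,\dots,\eta_K)$. Under our assumptions the ratios $|\sigma_j/\sigma_1|$ and $|\sigma_j'/\sigma_1'|$ stay away from $0$ and $\infty$. So the second term in \eqref{T} is $o_p(1)$. Since $\log(\ell/\ell')\sim\log n$, the result follows.

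{\it Growing $K$.} Consider again a slot inside one regime. By \eqref{max} and Lemma \ref{loc}, $\max_k|g_k/\sigma|\le C\ell'^{-1/2}$ at both scales. Chebyshev's inequality and \eqref{KR} give
\[
\P\big(|\log(w/\sigma)^2|>y\big)\le C(\e^{-y/2}+\ell'^{-1/2}),\qquad y>0,
\]
uniformly in the position of the slot.

For large $n$, at most one slot in any window meets two regimes. The median of $q\ge3$ numbers lies between the minimum and maximum of any $q-1$ of them. Hence the same tail bound holds for $v_i-\log\sigma_1^2$ and $v_i'-\log\sigma_1'^2$, uniformly in $i$. The probability that some term of \eqref{T} with $k<i\le K_n$ exceeds $\epsilon$ is therefore at most
\[
C\sum_{i>k}\e^{-\epsilon i/12}+CK_n\ell'^{-1/2}.
\]
By \eqref{grow}, this tends to $0$ as $n\to\infty$ and then $k\to\infty$. Together with the case of fixed $K=k$, this proves the convergence.

Finally, $\eta_i$ has a density and a finite mean. Thus $(\eta_i-\eta_0)/i\to0$ a.s., and the supremum defining $T^{(\infty)}$ is attained. Each of its terms has no atoms, so neither limit has atoms.
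\end{pf}

\begin{pf}{Proof of Proposition \ref{cons}}
(i) Let $\tau_i$ and $\tau_k$ be the points interior to $\Theta_1$ and $\Theta_2$. For large $n$ their windows lie inside the two stretches. Relation \eqref{D}, with a tight remainder, depends only on the law of the sample in the window concerned. Hence
\[
(i+k)T_n\ge|D_i-D_k|=2|d_1-d_2|\log(\ell/\ell')+O_p(1)\longrightarrow_p\infty .
\]

(ii) It suffices to show, for each fixed $i\ge0$, that
\begin{equation}\label{vi}
v_i/\log n\longrightarrow_p2d(\tau_i)-1,
\end{equation}
because the second term of \eqref{T} then diverges. Fix $\epsilon>0$, and put $d_+:=d(\tau_i)+\epsilon$ and $d_-:=\max(d(\tau_i)-\epsilon,0)$. For large $n$ and $t$ in window $i$,
\begin{equation}\label{bb}
0\le b_j(t)\le C\pi_j(d_+)\quad(j<t),\qquad b_j(t)\ge\pi_j(d_-)\quad(t-j\text{ in the window}).
\end{equation}
Indeed, each factor in \eqref{tv} is nonnegative and increasing in $d$, which settles the first model and the lower bound. In the second model, for a small $\delta>0$ the factors with $k\le\delta n$ involve only values of $d(\cdot)$ below $d_+$. Each remaining factor is at most $1+C/k$ times the corresponding factor of $\pi_j(d_+)$, and $\prod_{\delta n<k\le n}(1+C/k)$ is bounded.

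Write $h=h_\ell$, and let $w=h(L)X_t=\sum_{s=1}^tc_s\zeta_s$ be one of the values defining $v_i$. Then $c_{t-k}=\sum_{j\le k}h_jb_{k-j}(t-j)$. Since $|h_j|\le2^m/\ell$, relations \eqref{bb} and \eqref{tune} give $|c_s|\le C2^m\ell^{-1}n^{d_+}$. Therefore $\E w^2\le n^{2d_+-1+o(1)}$.

For $j<\ell$ we have $h_j=\ell^{-m}\pi_j(m)\ge0$. Also $\pi_k(y)\ge k^{y-1}/\Gamma(y)$ for $y\ge1$, by log-convexity of $\Gamma$. So for $\ell/2\le k<\ell$,
\[
c_{t-k}\ge\ell^{-m}\pi_k(m+d_-)\ge\frac{\ell^{-m}(\ell/2)^{m+d_--1}}{\Gamma(m+d_-)}=n^{d_--1+o(1)}.
\]
Applying \eqref{KR} with $u_s$ equal to this bound on these indices, we get $\P(|w|\le n^{d_--.5-\epsilon})\to0$. As $\epsilon$ is arbitrary, \eqref{vi} follows.

For the last assertion, use the density of the $\tau_i$ and the left-continuity of $d(\cdot)$.
\end{pf}

\begin{pf}{Proof of Proposition \ref{lower}}
The sample \eqref{lb} is obtained from $(\zeta_1,\dots,\zeta_n)$ by a triangular matrix with unit diagonal that depends continuously on $a$. Its law is thus continuous in $a$ for the total variation distance, and the sets
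\[
F_{k,N}:=\{a\in{\cal A}:\ \E_{a,0}\phi_n\le\alpha+1/k\ \text{ for all }n\ge N\}
\]
are closed. For each $k$ they cover ${\cal A}$. By Baire's theorem, $\bigcup_N{\rm int}\,F_{k,N}$ is open and dense, and ${\cal A}_0:=\bigcap_k\bigcup_N{\rm int}\,F_{k,N}$ is a dense $G_\delta$. If $a\in{\cal A}_0$ and $a^{(n)}\to a$ in ${\cal A}$, then $\limsup_n\E_{a^{(n)},0}\phi_n\le\alpha$.

Given $a\in{\cal A}_0$, put $a^{(n)}_j:=(a\star\pi(\delta_n))_j$ for $j<n$, $a_n^{(n)}:=1-\sum_{j<n}a_j^{(n)}$, and $a_j^{(n)}:=0$ for $j>n$. Then $a^{(n)}\in{\cal A}$. Only the first $n$ coefficients enter \eqref{lb}, so $\E_{a,\delta_n}\phi_n=\E_{a^{(n)},0}\phi_n$. Moreover,
\[
\sum_{j<n}|a_j^{(n)}-a_j|\le\|a\|_1\sum_{j=1}^n\pi_j(|\delta_n|)=\|a\|_1\Big(\prod_{j=1}^n\big(1+|\delta_n|/j\big)-1\Big)\to0,
\]
because $\delta_n\log n\to0$. Since $a(1)=1$, also $a_n^{(n)}\to0$. Hence $a^{(n)}\to a$, which completes the proof.
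\end{pf}

\begin{pf}{Proof of Proposition \ref{imposs}}
Let $U=(U_k)$, indexed by the primes $k$, have independent coordinates with $U_k$ uniform on $\Z/k\Z$. Let $U+t$ be obtained by adding $t$ to every coordinate. This shift is ergodic by the Chinese remainder theorem. Let $\{e_t\}$ be i.i.d.\ $N(0,1)$ and independent of $U$.

For a measurable $f$ with values in $(0,1]$, the sequence $\zeta_t=f(U+t)e_t$ is a stationary ergodic martingale difference with moments of all orders. For a filter $a$ with $a_0=1$, the process $X_t=a(L)\zeta_t$ is then $I(0)$, the variance of $\zeta_t$ being absorbed into the filter.

With the distance $\|a-a'\|_1+\P(f(U)\ne f'(U))$, the set ${\cal M}$ of such pairs $(a,f)$ is an open subset of a complete metric space. Write $\Pi_n(a,f):=\E\phi_n$. Given $U$, the sample is centered Gaussian. Its covariance matrix is nonsingular and is continuous in probability as a function of $(a,f)$. So $\Pi_n$ is continuous. By Baire's theorem it suffices to show that, for every $N$, the open set $\bigcup_{n\ge N}\{\Pi_n>1-1/N\}$ is dense in ${\cal M}$.

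Take $(a,f)\in{\cal M}$ with $a$ a polynomial; such pairs are dense. Let $0<\epsilon<1/4$. For prime $n$, put $J:=\fl{n/2}$ and
\[
a^{(n)}(z):=a(z)\big(1+\epsilon z^J(1-z)\big),\qquad
f_n(U):=\begin{cases}s_n,&0\le U_n\le\epsilon n,\\ 1,&n/2\le U_n\le n/2+\epsilon n,\\ f(U),&\text{otherwise},\end{cases}
\]
with $s_n\in(0,1]$ chosen below. This pair belongs to ${\cal M}$ and is within $2\epsilon\|a\|_1+2\epsilon+2/n$ of $(a,f)$. We show that $\Pi_n(a^{(n)},f_n)\to1$ along the primes.

Fix $u\in[0,1)$ and condition on $U_n=\fl{un}$. Choose closed intervals $\Theta_1,\Theta_2\subset(0,1)$ of positive length such that, modulo $1$,
\[
u+\Theta_1\subset(0,\epsilon),\qquad u+\Theta_2\subset(1/2,1/2+\epsilon).
\]
For large $n$,
\begin{align*}
X_t&=\epsilon(1-L)a(L)e_{t-J}+s_na(L)e_t,&&t/n\in\Theta_1,\\
X_t&=a(L)e_t+\epsilon s_n(1-L)a(L)e_{t-J},&&t/n\in\Theta_2 .
\end{align*}
With $s_n=0$, the right-hand sides are Gaussian $I(-1)$ and $I(0)$ processes with the fixed filters $\epsilon a$ and $a$. Their finite-dimensional laws are nonsingular. We can therefore choose $s_n>0$, independently of $u$, so that for each right-hand side the law of $n$ consecutive values is within $1/n$ in total variation of the law with $s_n=0$.

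By maximal coupling, the sample can be altered on an event of conditional probability at most $2/n$ so that the two stretches have exactly these $I(-1)$ and $I(0)$ laws. Completing the sequence with any such samples for the other $n$ gives an alternative in ${\bf H_1}$. Hence $\E[\phi_n\mid U_n=\fl{un}]\to1$ for each $u$. Integration over $u$ gives $\Pi_n(a^{(n)},f_n)\to1$.
\end{pf}

\begin{pf}{Proof of Proposition \ref{L2}}
By Skorokhod's representation theorem we may argue pathwise. For $k=\fl{n\tau}$, put
\[
Q_{n,\tau}(z;x):=\frac{n^2}{k^2}\min_{c\in\R}\int_0^{k/n}\Big(z(u)-\frac{\fl{nu}}kx-c\Big)^2\d u .
\]
The centering $A_{n1}$ cancels in $V_k$, so $(n/\gamma_{n1}^2)V_k=Q_{n,\tau}(z_n;z_n(\tau))$.

The function $Q_{n,\tau}(z_n;\cdot)$ is a quadratic polynomial. Its coefficients are formed from the integrals of $z_n^2$, $z_n$ and $z_n(u)\fl{nu}/k$ over $[0,k/n]$. As $z_n\to Z_1$ in $L^2$, they converge uniformly for $\tau$ bounded away from $0$. Thus
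\begin{equation}\label{unif}
\sup_{\tau\in{\cal T},\,x\in\R}\frac{|Q_{n,\tau}(z_n;x)-Q_\tau(Z_1;x)|}{1+x^2}\to0 .
\end{equation}
It follows that $(n/\gamma_{n1}^2)V_{\fl{n\tau}}\to Q_\tau(Z_1)$ in $L^1({\cal T})$.

The same argument applies to the backward sums on $[1-\ot,1-\upsilon_0]$. For a.e.\ $\tau$ we have $n-\fl{n\tau}=\fl{n(1-\tau+1/n)}$, and translation is continuous in $L^1$. Hence $(n/\gamma_{n2}^2)V^*_{n-\fl{n\tau}}\to Q_{1-\tau}(Z_2)$ in $L^1({\cal T})$.

Let $\Delta_\tau(z)$ be the distance in $L^2[0,\tau]$ from $z$ to the affine functions, and let $\beta_\tau(z)$ be the slope of the nearest one. Orthogonality gives
\begin{equation}\label{orth}
Q_\tau(z;x)=\frac{\Delta_\tau(z)^2}{\tau^2}+\frac{(x-\tau\beta_\tau(z))^2}{12\tau}.
\end{equation}
In case (i), $\Delta_\tau(Z_1)\ge\Delta_{\ut}(Z_1)>0$ on ${\cal T}$, so
\begin{equation}\label{below}
Q_\tau(Z_1;x)\ge c(1+x^2),\qquad\tau\in{\cal T},\ x\in\R,
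\end{equation}
with $c>0$ depending on the path. By \eqref{unif}, the reciprocals of the normalized denominators are eventually uniformly bounded, and they converge in measure. The normalized ratio therefore converges in $L^1({\cal T})$, which proves (i).

In case (ii), the denominators tend to $0$ in measure. By \eqref{orth}, $Q_{1-\tau}(Z_2)>0$ for $\tau$ near $\ut$. Fatou's lemma gives the claim for $I_n$, and $W_n\ge I_n$.
\end{pf}

\begin{pf}{Proof of Proposition \ref{old}}
(i) Take $\gamma_{n1}=\gamma_{n2}=\gamma_n:=|\kappa|n^{d+.5}$ and $A_{n1}=A_{n2}=S_n/n$. Then
\[
z_n(k/n)=\gamma_n^{-1}\sum_{t=1}^n(\1_{t\le k}-k/n)X_t,\qquad z_n^*(k/n)=-z_n(1-k/n).
\]
The weights sum to zero, so \eqref{rep} applies with $p=1$. Put $G_{n,k}(x):=n^{-1}\sum_{t=1}^n(\1_{t\le k}-k/n)\e^{\i tx/n}$. Any linear combination $\sum_k\lambda_kz_n(k/n)$ has the form $\sum_sc_s\zeta_s$, with
\begin{equation}\label{var}
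\|c\|^2=\frac1{2\pi\kappa^2}\int_{-\pi n}^{\pi n}\Big|\sum_k\lambda_kG_{n,k}(x)\Big|^2\,|a(\e^{\i x/n})|^2\,|n(1-\e^{\i x/n})|^{-2d}\d x .
\end{equation}
For $\delta=|k-k'|/n$ and $|x|\le\pi n$,
\[
|G_{n,k}(x)-G_{n,k'}(x)|\le C\min(\delta|x|,\delta,1/|x|).
\]
The first two bounds hold because the weights of the difference sum to zero and have $\ell^1$ norm at most $2\delta$. The third comes from summing geometric series. Splitting \eqref{var} at $|x|=1$ and $|x|=1/\delta$, and using $-.5<d<1.5$, we get
\begin{equation}\label{mom}
\E\big(z_n(k/n)-z_n(k'/n)\big)^2\le C\delta^{\min(2d+1,\,1.5)} .
\end{equation}

Since $G_{n,0}=0$ and $G_{n,\fl{n\tau}}\to G_\tau$ pointwise, the same bounds justify dominated convergence in \eqref{var}. The limit is the variance given by \eqref{Z}. The expression for $\|\nabla c\|^2$ has the extra bounded factor $|1-\e^{\i x/n}|^2$, so it tends to $0$. By Lemma \ref{clt}, the finite-dimensional distributions of $z_n$ converge to those of $Z_d$. Also $Z_d$ inherits \eqref{mom}, so it has a continuous version.

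By \eqref{mom}, $z_n$ is approximated in mean square in $L^2[0,1]$ by its discretization on a fine fixed grid, uniformly for large $n$. Hence $(z_n,z_n^*)\law(Z_d,Z_d^*)$ in $L^2[0,1]\times L^2[0,1]$.

Let $\mu$ be a finite signed measure on $(0,1)$ with $\int Z_d\d\mu=0$ a.s. By \eqref{Z}, $\int G_\tau\,\mu(\!\d\tau)\equiv0$. So $\mu([u,1))$ is constant for a.e.\ $u$, and $\mu=0$. This has two consequences. First, second differences of $Z_d$ are nondegenerate Gaussian variables, so a.s.\ $Z_d$ is affine on no interval. Second, the support of the law of $Z_d$, a closed linear subspace, consists of all continuous functions vanishing at $0$ and $1$. The first consequence and Proposition \ref{L2} (i) prove (i).

\smallskip
(ii) For $d>0$ the exponent in \eqref{mom} exceeds $1$, so $z_n$ is tight in the uniform topology with a continuous limit \cite[Section 12]{Bil}. For $d=0$ this follows from the invariance principle $n^{-1/2}\sum_{t\le n\tau}a(L)\zeta_t\Rightarrow\kappa B(\tau)$, where $B$ is a Brownian motion, which holds for $\|a\|_1<\infty$ and $\{\zeta_s\}\in{\rm MD}(0,1)$ \cite{Han}. By \eqref{unif} and \eqref{below}, the normalized numerators and denominators then converge uniformly on ${\cal T}$, and the limiting denominator is positive. This gives (ii).

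\smallskip
(iii) Let $J\subset{\cal T}$ and $J'\subset\R$ be bounded open intervals. We claim that
\begin{equation}\label{hit}
\P\big(z_n(k/n)\in J'\text{ for some }k\in nJ\big)\to1 .
\end{equation}
Since $S_n/\gamma_n$ is tight, a covering by finitely many small rectangles reduces this to the same statement for $S_k/\gamma_n$.

Let $H_k:=\{S_k/\gamma_n\in J'\}$ and $E_k:=\{|S_k-\zeta_k|\le b\gamma_n\}$ for a large constant $b$. The event $E_k$ is determined by the innovations before time $k$. The Student density is at least $c(1+|y|)^{-1-\nu}$. So on $E_k$ the conditional probability of $H_k$ is at least $p_n:=c_b\gamma_n^{-\nu}$, and $np_n\to\infty$ because $\nu(d+.5)<1$. Successive conditioning gives
\[
\E\prod_{k\in nJ}\1_{H_k^c}\,(1-p_n)^{-\1_{E_k}}\le1 .
\]
Since $\E(S_k-\zeta_k)^2\le C\gamma_n^2$, at least half of the $E_k$ occur with probability at least $1-C/b^2$. The probability that no $H_k$ occurs is thus at most $C/b^2+(1-p_n)^{cn}$. This proves \eqref{hit}.

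Now ${\cal L}_n(\tau)=\Lambda_n(\tau,z_n(\tau))$, where
\[
\Lambda_n(\tau,x):=\frac{Q_{n,1-\fl{n\tau}/n}(z_n^*;-x)}{Q_{n,\tau}(z_n;x)} .
\]
Take a Skorokhod representation of the $L^2$ convergence of $z_n$. By \eqref{unif}, its backward version and \eqref{below}, $\Lambda_n$ converges uniformly on ${\cal T}\times\R$ to the bounded continuous function whose supremum is $\overline W$. Hence $\limsup W_n\le\overline W$. Applying \eqref{hit} to the rectangles with rational corners gives the matching lower bound in probability.

Letting $x\to\infty$ in \eqref{orth} shows that $\overline W\ge\ot/(1-\ot)$ a.s. On the other hand, take a continuous $z\not\equiv0$ that vanishes at $0$ and on $[\ut,1]$. Then $W(z)=0$, and $W$ is continuous at $z$ in the uniform norm. As $z$ lies in the support of $Z_d$, we get $\P(W(Z_d)<\ot/(1-\ot))>0$. So the two laws differ.

\smallskip
(iv) Put $\theta':=\min(\theta,\ot)$ and $\theta'':=\max(\theta,\ot)$. By \eqref{mom} for the first process, $\E V_k\le Cn^{2d_1}$ when $\fl{n\ut}\le k\le n\theta'$. Further,
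\[
\inf_{\tau\in{\cal T}}V^*_{n-\fl{n\tau}}\ge n^{-2}\min_{b,c\in\R}\sum_{n\theta''<j<n}(S_j-bj-c)^2 .
\]
The right-hand side involves only the second process. By the proof of (i), after division by $n^{2d_2}$ it converges in law to a multiple of the squared distance in $L^2[\theta'',1]$ from $Z_{d_2}$ to the affine functions. This limit is a.s.\ positive. The claims for $W_n$ and $R_n$ follow by taking $\tau=\ut$ in the denominator. For $I_n$, use
\[
\int_{\ut}^{\theta'}V_{\fl{n\tau}}^{-1}\d\tau\ge(\theta'-\ut)^2\Big/\int_{\ut}^{\theta'}V_{\fl{n\tau}}\d\tau .
\]
\end{pf}

\begin{thebibliography}{99}\small
\bibitem{BK} Bardet, J.-M. and Kammoun, I. (2007). Detecting changes in the fluctuations of a Gaussian process and an application to heartbeat time series. arXiv:0712.1157.
\bibitem{BT} Beran, J. and Terrin, N. (1996). Testing for a change of the long-memory parameter. {\it Biometrika} 83.
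\bibitem{Bib} Bibinger, M. (2019). Cusum tests for changes in the Hurst exponent and volatility of fractional Brownian motion. arXiv:1904.04556.
\bibitem{Bil} Billingsley, P. (1968). {\it Convergence of Probability Measures}. Wiley.
\bibitem{CP} Craigmile, P.F. and Percival, D.B. (2005). Asymptotic decorrelation of between-scale wavelet coefficients. {\it IEEE Trans. Inform. Theory} 51.
\bibitem{CK} Cremers, H. and Kadelka, D. (1986). On weak convergence of integral functionals of stochastic processes with applications to processes taking paths in $L_p^E$. {\it Stochastic Process. Appl.} 21.
\bibitem{DRV} Dolado, J.J., Rachinger, H. and Velasco, C. (2020). LM tests for joint breaks in the dynamics and level of a long-memory time series. CEPR Discussion Paper 15435.
\bibitem{FLY} Fan, J., Liao, Y. and Yao, J. (2015). Power enhancement in high-dimensional cross-sectional tests. {\it Econometrica} 83.
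\bibitem{Han} Hannan, E.J. (1979). The central limit theorem for time series regression. {\it Stochastic Process. Appl.} 9.
\bibitem{HS} Horv\'ath, L. and Shao, Q.-M. (1999). Limit theorems for quadratic forms with applications to Whittle's estimate. {\it Ann. Appl. Probab.} 9.
\bibitem{IL} Iacone, F. and Lazarov\'a, \v S. (2019). Semiparametric detection of changes in long range dependence. {\it J. Time Series Anal.} 40.
\bibitem{Kim} Kim, J.-Y. (2000). Detection of change in persistence of a linear time series. {\it J. Econometrics} 95.
\bibitem{KMR} Kouamo, O., Moulines, E. and Roueff, F. (2011). Testing for homogeneity of variance in the wavelet domain. arXiv:1106.1266.
\bibitem{LLPS} Lavancier, F., Leipus, R., Philippe, A. and Surgailis, D. (2013). Detection of nonconstant long memory parameter. {\it Econometric Theory} 29. arXiv:1110.5138.
\bibitem{LPS} Lavancier, F., Philippe, A. and Surgailis, D. (2010). A two-sample test for comparison of long memory parameters. {\it J. Multivariate Anal.} 101.
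\bibitem{Liu} Liu, M. (1998). Asymptotics of nonstationary fractional integrated series. {\it Econometric Theory} 14.
\bibitem{MR} Martins, L.F. and Rodrigues, P.M.M. (2014). Testing for persistence change in fractionally integrated models: an application to world inflation rates. {\it Comput. Statist. Data Anal.} 76.
\bibitem{McL} McLeish, D.L. (1974). Dependent central limit theorems and invariance principles. {\it Ann. Probab.} 2.
\bibitem{Mul} M\"uller, U.K. (2008). The impossibility of consistent discrimination between $I(0)$ and $I(1)$ processes. {\it Econometric Theory} 24.
\bibitem{OP} Ould Haye, M. and Philippe, A. (2026). From nonstationarity to stationarity via $1/f$ noise: discrete Fourier transforms and sample mean asymptotics for testing. arXiv:2605.28339.
\bibitem{PU} Peligrad, M. and Utev, S. (2006). Central limit theorem for stationary linear processes. {\it Ann. Probab.} 34.
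\bibitem{Pot} P\"otscher, B.M. (2002). Lower risk bounds and properties of confidence sets for ill-posed estimation problems with applications to spectral density and persistence estimation, unit roots, and estimation of long memory parameters. {\it Econometrica} 70.
\bibitem{Rog} Rogozin, B.A. (1961). An estimate for concentration functions. {\it Theory Probab. Appl.} 6.
\bibitem{Sou} Soulier, P. (2009). Best attainable rates of convergence for the estimation of the memory parameter. arXiv:0906.0180.
\bibitem{UAE} Unser, M., Aldroubi, A. and Eden, M. (1992). On the asymptotic convergence of B-spline wavelets to Gabor functions. {\it IEEE Trans. Inform. Theory} 38.
\bibitem{VA} Veitch, D. and Abry, P. (2001). A statistical test for the time constancy of scaling exponents. {\it IEEE Trans. Signal Process.} 49.
\bibitem{WS} Wu, W.B. and Shao, X. (2006). Invariance principles for fractionally integrated nonlinear processes. arXiv:math/0608223.
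\end{thebibliography}

\end{document}
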